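# A one-induction proof of the uniform Bahadur representation for censored quantile regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Volgushev, Wagener and Dette proved a uniform Bahadur representation, with a remainder rate, for the sequential censored quantile regression estimator under dependence. We give a short proof with the same rate and fewer hypotheses. We first solve the limiting linear equation, and then use convexity to trap each successive minimizer in a small ball around that solution. One induction gives existence, consistency, the root-$n$ rate and the remainder bound together. The same induction also yields the oracle theorem for the penalized estimator.

## 1. Previous results and what is new

Peng and Huang [PH] introduced the sequential estimator. For independent data they proved uniform consistency and weak convergence, identifying the limit through a linear Volterra equation. Huang [H] obtained such results for a grid-free version.

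The strongest result we know for dependent data is Theorem 3.4 of Volgushev, Wagener and Dette [VWD], a uniform Bahadur representation with a remainder rate. Their Theorem 4.3 is an oracle theorem for a penalized version. Later Bahadur representations concern smoothed estimators and independent data [HPTZ, HMZZ].

These works establish consistency first and linearize afterwards. The proof in [VWD] consists of:

1. approximate estimating equations at the minimizers (Lemma 6.2);
2. an induction for consistency (Lemma 6.3);
3. an induction for the root-$n$ rate, started from the classical theory of regression quantiles (Lemma 6.4);
4. an induction comparing the estimator with a discrete linear recursion (Lemma 6.4);
5. the solution of that recursion by matrix products, summation by parts, and the approximation of the products by a product integral (Lemma 6.5).

**What is new** is a proof that replaces these five stages by one induction, whose step is a single identity and a single estimate. It needs no preliminary consistency, no discrete recursion and no asymptotic theory for the initial estimator. It never asserts that the score is nearly zero at a minimizer, so tied observations need not be counted. It also shows that the global uniform laws (D1) and (D1′) assumed in [VWD] are unnecessary.

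The ingredients are classical. Trapping a convex minimizer near its linear approximation is the method of Pollard [P2] and Hjort and Pollard [HP], extended to processes by Kato [K]. The obstacle here is that each criterion contains all the earlier minimizers. We handle this by letting the radius of the trap grow exponentially along the grid, as in Gronwall's argument for Euler's method.

## 2. The theorem

Throughout, $|\cdot|$ is the Euclidean or operator norm, and $\|\cdot\|$ is its supremum over $I=[\tau_0,\tau_U]\subset(0,1)$. Put $H(u)=-\log(1-u)$.

**Model.** The triples $(T_i,C_i,Z_i)$ are identically distributed copies of $(T,C,Z)$, possibly dependent, with $Z\in\mathbb R^d$. Given $Z$, the variables $T$ and $C$ are independent, and the $s$-quantile of $T$ is $Z^\top\beta(s)$ for $s\in I$. We observe $Z_i$, $X_i=T_i\wedge C_i$ and $\delta_i=1\{T_i\le C_i\}$. Define $\bar Z=n^{-1}\sum_i Z_i$ and

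$$
\mu_n(b)=\frac1n\sum_i Z_i\delta_i1\{X_i\le Z_i^\top b\},\qquad
\tilde\mu_n(b)=\frac1n\sum_i Z_i1\{X_i\ge Z_i^\top b\}.
$$

Let $\mu,\tilde\mu$ be their expectations, and put $\nu_n=\mu_n-\mu$ and $\tilde\nu_n=\tilde\mu_n-\tilde\mu$. Finally, let

$$
w_n(s)=\tau_0(\bar Z-EZ)-\nu_n(\beta(s))+\int_{\tau_0}^s\tilde\nu_n(\beta(u))\,dH(u).
$$

**Estimator.** Take a grid $\tau_0<\dots<\tau_N=\tau_U$ of mesh $a_n=o(n^{-1/2})$. Its cells are $I_j=[\tau_j,\tau_{j+1})$ for $j<N$, and $I_N=\{\tau_U\}$. Each cell has $H$-measure at most $b_n:=a_n/(1-\tau_U)$.

On $I_j$, the estimator $\hat\beta$ is constant and equal to any minimizer of the convex function

$$
L_j(b)=\frac1n\sum_i\delta_i(Z_i^\top b-X_i)_+
-b^\top\Big(\tau_0\bar Z+\int_{\tau_0}^{\tau_j}\tilde\mu_n(\hat\beta(u))\,dH(u)\Big).
$$

For $j=0$ the factors $\delta_i$ are replaced by $1$, so that $\hat\beta(\tau_0)$ is the ordinary regression quantile. If there is no minimizer, the value is arbitrary.

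**Assumptions.** For some $\varepsilon>0$, let $\mathcal B$ be the closed $\varepsilon$-neighbourhood of $\beta(I)$, and write

$$
\omega_t(g)=\sup\{|g(b)-g(b')|:\ b,b'\in\mathcal B,\ |b-b'|\le t\}.
$$

- **(C0)** $P(C>Z^\top\beta(\tau_0+a))=1$ for some $a\in(0,\tau_U-\tau_0]$.
- **(C1)** $Z$ is bounded.
- **(C2)** $\beta$ is continuous.
- **(C3)** $F(t|z)=P(X\le t,\delta=1\mid Z=z)$ and $\tilde F(t|z)=P(X\le t\mid Z=z)$ have densities $f$ and $\tilde f$. The maps $b\mapsto f(z^\top b|z)$ and $b\mapsto\tilde f(z^\top b|z)$ are bounded and Hölder of order $\gamma>0$ on $\mathcal B$, uniformly in $z$.
- **(C4)** The eigenvalues of $A_s:=\mu'(\beta(s))=E[ZZ^\top f(Z^\top\beta(s)|Z)]$ are at least $\lambda_0>0$ for all $s\in I$.
- **(D2)** $\omega_{t_n}(\sqrt n\nu_n)+\omega_{t_n}(\sqrt n\tilde\nu_n)=o_P(1)$ whenever $t_n\to0$.
- **(D3)** $\sqrt n\,w_n\Rightarrow\mathbb W$, a centred Gaussian process.

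Weak convergence is in $D(I)^d$ with the supremum norm and ball $\sigma$-field, with separably supported limits as usual [P1]. The hypotheses of [VWD, Theorem 3.4] imply those above. Their use of the maximum norm changes only constants.

**The linear term.** Put

$$
B_s:=\tilde\mu'(\beta(s))=-E[ZZ^\top\tilde f(Z^\top\beta(s)|Z)].
$$

For a bounded measurable matrix function $M$, let $\Phi(s,u)$ be the transpose of the product integral $\prod_{(u,s]}(\mathrm{Id}+M_v^\top dH(v))$. Equivalently [GJ], $\Phi$ is the unique bounded solution of

$$
\Phi(s,u)=\mathrm{Id}+\int_u^sM_v\Phi(v,u)\,dH(v).
$$

Define a bounded linear operator on $D(I)^d$ by

$$
(V_Mw)(s)=w(s)+\int_{\tau_0}^s\Phi(s,u)M_uw(u)\,dH(u).
$$

Substituting the equation for $\Phi$ and using Fubini's theorem gives

$$
(V_Mw)(s)=w(s)+\int_{\tau_0}^sM_u\,(V_Mw)(u)\,dH(u).\tag{1}
$$

**Theorem 1.** *Assume (C0)–(C4), (D2) and (D3), and let $M_u=B_uA_u^{-1}$. With probability tending to one, all the successive minimizers exist. However they are chosen,*

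$$
\hat\beta(s)-\beta(s)=A_s^{-1}(V_Mw_n)(s)+R_n(s),\qquad s\in I,
$$

*where, for every sequence $c_n\to\infty$,*

$$
\sqrt n\,\|R_n\|=O_P(\Delta_n),\qquad
\Delta_n:=\sqrt n\,b_n+n^{-\gamma/2}+\omega_{c_n/\sqrt n}(\sqrt n\nu_n)+\omega_{c_n/\sqrt n}(\sqrt n\tilde\nu_n).
$$

*In particular, $\sqrt n(\hat\beta-\beta)\Rightarrow A^{-1}V_M\mathbb W$, a centred Gaussian process.*

This is [VWD, Theorem 3.4], with the misprints listed in Section 5 corrected.

## 3. Proof of Theorem 1

### Two elementary lemmas

**Lemma 1.** *Let $L$ be a finite convex function on a Euclidean space, let $c$ be a point, and let $\rho>0$. Suppose that for every $v$ with $|v|=\rho$, some subgradient $g$ of $L$ at $c+v$ satisfies $v^\top g>0$. Then $L$ attains its minimum, and all its minimizers lie within $\rho$ of $c$.*

*Proof.* For $t>1$ we have $L(c+tv)\ge L(c+v)+(t-1)v^\top g>L(c+v)$. So every point outside the closed ball has a larger value than some point of the ball. On the ball, $L$ attains a minimum by continuity. ∎

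The second lemma records the usual unbiasedness of the estimating equation, and the absence of censoring near the first quantile.

**Lemma 2.** *(i) For all $s\in I$,*

$$
w_n(s)=\tau_0\bar Z-\mu_n(\beta(s))+\int_{\tau_0}^s\tilde\mu_n(\beta(u))\,dH(u).\tag{2}
$$

*(ii) There is a constant $r_0\in(0,\min(1,\varepsilon)]$ such that, almost surely, $C>Z^\top b$ whenever $|b-\beta(s)|\le r_0$ for some $s\le\tau_0+a/2$.*

*Proof.* Condition on $Z=z$. Let $q$ be the quantile function of $T$, and realize $T=q(U)$ with $U$ uniform and independent of $C$. Put $G(u)=P(C\ge q(u)\mid z)$. Outside the null event $\{X=q(s)\}$,

$$
\{X\le q(s),\ \delta=1\}=\{U\le s,\ C\ge q(U)\},\qquad
\{X\ge q(s)\}=\{U>s,\ C\ge q(s)\}.
$$

These events have probabilities $\int_0^sG(u)\,du$ and $(1-s)G(s)$. By (C0), $G=1$ on $(0,\tau_0+a]$. Hence

$$
F(q(s)|z)=\tau_0+\int_{\tau_0}^sP(X\ge q(u)\mid z)\,dH(u).
$$

Multiplying by $z$ and averaging gives $\mu(\beta(s))=\tau_0EZ+\int_{\tau_0}^s\tilde\mu(\beta(u))\,dH(u)$, which is (i).

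We also have $F(q(s)|z)=s$ for $s\le\tau_0+a$. For $b$ and $s$ as in (ii) and $r_0$ small, the boundedness of $Z$ and $f$ gives

$$
F(z^\top b|z)\le s+\mathrm{const}\cdot r_0<\tau_0+a=F(q(\tau_0+a)|z).
$$

Thus $z^\top b<q(\tau_0+a)<C$. ∎

Since $1\{t\ge0\}$ is a subgradient of $t_+$ at every $t$, the vector

$$
g_j(b)=\mu_n(b)-\tau_0\bar Z-\int_{\tau_0}^{\tau_j}\tilde\mu_n(\hat\beta(u))\,dH(u)\tag{3}
$$

is a subgradient of $L_j$ at every $b$ when $j\ge1$. For $j=0$ the same holds at every $b$ covered by Lemma 2(ii), because censored observations satisfy $X_i>Z_i^\top b$ there.

### The centre and the radius of the trap

Let $y=V_Mw_n$ and $\ell=A^{-1}y$, so that $R_n=\hat\beta-\beta-\ell$. By (1),

$$
y(s)=w_n(s)+\int_{\tau_0}^sB_u\ell(u)\,dH(u).\tag{4}
$$

Put $r=\|\ell\|+n^{-1/2}$. By (D3), $r=O_P(n^{-1/2})$. Let $\eta$ be the smallest number such that, for all $s\in I$ and $|h|\le r$,

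$$
\begin{aligned}
|\mu_n(\beta(s)+h)-\mu_n(\beta(s))-A_sh|&\le\eta,\\
|\tilde\mu_n(\beta(s)+h)-\tilde\mu_n(\beta(s))-B_sh|&\le\eta.
\end{aligned}\tag{5}
$$

By (C1) and (C3), $\mu'$ and $\tilde\mu'$ are $\gamma$-Hölder. So, when $r\le\varepsilon$,

$$
\eta\le\mathrm{const}\cdot r^{1+\gamma}+\omega_r(\nu_n)+\omega_r(\tilde\nu_n).
$$

For every $c_n\to\infty$ we have $P(r\le c_n/\sqrt n)\to1$. Therefore

$$
\sqrt n(\eta+b_n)=O_P(\Delta_n)\qquad\text{and}\qquad\sqrt n(\eta+b_n)=o_P(1).\tag{6}
$$

The second statement follows from the first by taking $c_n=n^{1/4}$ and using (D2).

Fix a constant $K$ that bounds $|Z|$, $\|A\|$, $\|B\|$ and $1+H(\tau_U)$. Set

$$
e=K(\eta+2b_n)>0,\qquad
\rho(s)=\frac{2e}{\lambda_0}\exp\Big(\frac K{\lambda_0}\big(H(s)-H(\tau_0)\big)\Big).
$$

The radius $\rho$ is chosen to satisfy

$$
\lambda_0\rho(s)=2e+K\int_{\tau_0}^s\rho\,dH.\tag{7}
$$

By (6), with probability tending to one,

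$$
r\le r_0,\qquad\|\rho\|<n^{-1/2},\qquad a_n\le a/2.\tag{8}
$$

None of these quantities involves the estimator. The induction below is deterministic on the event (8).

### The induction

We show that the minimizers exist and that $|R_n(s)|\le\rho(s)$ for all $s\in I$. Suppose this holds on $[\tau_0,\tau_j)$. For $j=0$ there is nothing to suppose.

Fix $s\in I_j$, and let $b=\beta(s)+\ell(s)+v$ with $|v|\le n^{-1/2}$. Then $|b-\beta(s)|\le r$, so $g_j(b)$ is a subgradient of $L_j$ at $b$, also when $j=0$. Equations (2), (3) and (4) give the exact identity

$$
\begin{aligned}
g_j(b)+y(s)={}&\big[\mu_n(b)-\mu_n(\beta(s))\big]\\
&-\int_{\tau_0}^{\tau_j}\big[\tilde\mu_n(\hat\beta(u))-\tilde\mu_n(\beta(u))-B_u\ell(u)\big]\,dH(u)\\
&+\int_{\tau_j}^{s}\big[\tilde\mu_n(\beta(u))+B_u\ell(u)\big]\,dH(u).
\end{aligned}\tag{9}
$$

We bound the three brackets.

- By (5), the first is within $\eta$ of $A_s(\ell(s)+v)$.
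- The induction hypothesis gives $|\hat\beta(u)-\beta(u)|\le r$. By (5), the second is within $\eta$ of $B_uR_n(u)$, so its norm is at most $\eta+K\rho(u)$.
- The third has norm at most $2K$, and it is integrated over a set of $H$-measure at most $b_n$.

Adding these bounds and using (7),

$$
\big|g_j(b)+y(s)-A_s\ell(s)-A_sv\big|\le e+K\int_{\tau_0}^s\rho\,dH=\lambda_0\rho(s)-e.\tag{10}
$$

Now $y(s)=A_s\ell(s)$. So, for $|v|=\rho(s)$, (C4) gives

$$
v^\top g_j(b)\ge\lambda_0\rho(s)^2-\rho(s)\big(\lambda_0\rho(s)-e\big)=e\rho(s)>0.
$$

By Lemma 1, $L_j$ has minimizers, and all of them lie within $\rho(s)$ of $\beta(s)+\ell(s)$. This holds for every $s\in I_j$, so $|R_n|\le\rho$ on all of $I_j$. The induction is complete.

Thus $\|R_n\|\le\mathrm{const}\cdot(\eta+b_n)$ on the event (8). By (6), $\sqrt n\|R_n\|$ is both $O_P(\Delta_n)$ and $o_P(1)$. Finally, $A$ is continuous by (C2) and (C3), so $w\mapsto A^{-1}V_Mw$ is a bounded linear map of $D(I)^d$ into itself. Weak convergence follows from (D3), the continuous mapping theorem and Slutsky's lemma. ∎

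## 4. The penalized estimator

Now let $\hat\beta$ on $I_j$ minimize $L_j+\Pi_j$, where $L_j$ is built from the earlier penalized estimates and

$$
\Pi_j(b)=\sum_{k=1}^d\pi_{jk}|b_k|.
$$

The weights $\pi_{jk}\in[0,\infty]$ may depend on the data, and $\infty\cdot0=0$. In the notation of [VWD], $\pi_{jk}=\lambda_n/p_k(n,\tau_j)$. We use the following assumptions.

- **(P)** There is a right-continuous step function $\chi$ from $I$ to the subsets of $\{1,\dots,d\}$, with $m<\infty$ jumps, such that
$$\beta(s)\in\mathcal S(s):=\{b:\ b_k=0\text{ for all }k\notin\chi(s)\}.$$
Moreover, $\sqrt n\Lambda_0\to\infty$ and $\sqrt n\Lambda_1\to0$ in probability, where
$$\Lambda_0=\min_j\min_{k\notin\chi(\tau_j)}\pi_{jk},\qquad\Lambda_1=\max_j\max_{k\in\chi(\tau_j)}\pi_{jk}.$$
- **(C4′)** $v^\top A_sv\ge\lambda_0|v|^2$ for all $s\in I$ and $v\in\mathcal S(s)$, with $\lambda_0>0$.

Let $Q_s$ be the inverse of the $\chi(s)\times\chi(s)$ block of $A_s$, padded with zeros to size $d\times d$. Put

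$$
J_n=\bigcup_j\{s\in I_j:\ \chi(s)=\chi(\tau_j)\}.
$$

This set contains every grid point, and its complement meets at most $m$ cells. It equals $I$ if $\chi$ is constant or jumps only at grid points.

**Theorem 2.** *Assume (C0)–(C3), (C4′), (D2), (D3) and (P), and let $M_u=B_uQ_u$. With probability tending to one, the minimizers exist and $\hat\beta(s)\in\mathcal S(s)$ for all $s\in J_n$. For every $c_n\to\infty$,*

$$
\sqrt n\sup_{s\in J_n}\big|\hat\beta(s)-\beta(s)-Q_s(V_Mw_n)(s)\big|=O_P(\Delta_n+\sqrt n\Lambda_1).
$$

*Consequently, uniformly on $J_n$,*

$$
\mu(\hat\beta(s))-\mu(\beta(s))=A_sQ_s(V_Mw_n)(s)+o_P(n^{-1/2}).
$$

*If $J_n=I$ for all large $n$, then $\sqrt n(\hat\beta-\beta)\Rightarrow QV_M\mathbb W$.*

Theorem 4.3 of [VWD] gives no rate beyond $o_P(n^{-1/2})$. It is stated on all of $I$, but Section 5 shows that it can fail outside $J_n$.

*Proof.* Set $y=V_Mw_n$, $\ell=Qy$ and $R_n=\hat\beta-\beta-\ell$. Define $r$ and $\eta$ as before, so that (4)–(6) still hold. Define $\rho$ as before, but with

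$$
e=K\big(\eta+(3m+2)b_n\big)+\sqrt d\,\Lambda_1.
$$

With probability tending to one, (8) holds and

$$
\Gamma:=\|y\|+Kr+\lambda_0n^{-1/2}<\Lambda_0,
$$

because $e=o_P(n^{-1/2})$ and $\Gamma=O_P(n^{-1/2})$. We work on this event.

Suppose $|R_n|\le\rho$ on $J_n\cap[\tau_0,\tau_j)$. Fix $s\in I_j\cap J_n$, and write $\mathcal S=\mathcal S(s)$ and $c=\beta(s)+\ell(s)\in\mathcal S$.

Identity (9) is unchanged. For $u\notin J_n$, its second bracket has norm at most $3K$, and such $u$ form a set of $H$-measure at most $mb_n$. So, for $|v|\le n^{-1/2}$, estimate (10) becomes

$$
\big|g_j(c+v)+y(s)-A_s\ell(s)-A_sv\big|\le\lambda_0\rho(s)-e-\sqrt d\,\Lambda_1.\tag{11}
$$

In particular, $|g_j(c+v)|\le\Gamma$.

*Minimization over $\mathcal S$.* By the definition of $Q_s$, the vector $y(s)-A_s\ell(s)$ is orthogonal to $\mathcal S$. For $v\in\mathcal S$ with $|v|=\rho(s)$, (11) and (C4′) therefore give

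$$
v^\top g_j(c+v)\ge(e+\sqrt d\,\Lambda_1)\rho(s).
$$

The restriction of $\Pi_j$ to $\mathcal S$ has subgradients of norm at most $\sqrt d\,\Lambda_1$. By Lemma 1 applied in $\mathcal S$, the restriction of $L_j+\Pi_j$ has minimizers, all within $\rho(s)$ of $c$.

*Points outside $\mathcal S$.* Let $x^*$ be a restricted minimizer and let $x\notin\mathcal S$. Put $x_t=x^*+t(x-x^*)$, and let $x_t'$ be its orthogonal projection on $\mathcal S$. For small $t\in(0,1)$ we have $|x_t'-c|\le n^{-1/2}$. The subgradient inequality at $x_t'$ then gives

$$
(L_j+\Pi_j)(x_t)\ge(L_j+\Pi_j)(x_t')+(\Lambda_0-\Gamma)|x_t-x_t'|>(L_j+\Pi_j)(x^*).
$$

By convexity, $(L_j+\Pi_j)(x)>(L_j+\Pi_j)(x^*)$. So the global minimizers are exactly the restricted ones. Hence $\hat\beta(s)\in\mathcal S$ and $|R_n(s)|\le\rho(s)$, which completes the induction.

The rate follows from (6). The expansion of $\mu(\hat\beta)$ follows from Taylor's formula. Weak convergence follows as in Theorem 1, since $Q$ is bounded and càdlàg. ∎

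## 5. Relation to the printed statements

All numbering and comments refer to the arXiv version of [VWD]. We have corrected the following misprints.

1. Condition (D3) is printed without the factor $\sqrt n$.

2. In the objective $\tilde H_j$, the term $Z_i^\top b\,(\delta_i-\cdots)$ needs a plus sign. Then $\tilde H_j=2L_j+\mathrm{const}$, in agreement with the estimating equation in their Remark 2.1.

3. Theorem 3.4 prints a minus sign before the integral, and prints $M_u$ as $A_s^{-1}B_u$. The plus sign is the one derived in their Lemma 6.5, and $B_uA_u^{-1}$ is the matrix in their Remark 4.4. As a check, without censoring $M=-\mathrm{Id}$, and (1) with $w=w_n$ is solved by the classical score $n^{-1}\sum_iZ_i(s-1\{T_i\le Z_i^\top\beta(s)\})$.

4. In Theorem 4.3, their matrices are $\mathcal M=AQ$ and $\tilde{\mathcal M}=BQ$. Since $QAQ=Q$, we have $\tilde{\mathcal M}\mathcal M=M$ and $Q\mathcal M=Q$. The sign needs the same correction, and the factors in the product integral belong in the order $\tilde{\mathcal M}\mathcal M$. The coordinates that vanish are those outside $\chi(\tau)$.

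Finally, the restriction to $J_n$ in Theorem 2 cannot be dropped. Take independent observations with $C=2$ and $Z=(1,\xi)$, where $\xi$ is a fair random sign. Let $T$ be uniform on $(0,1)$ and independent of $\xi$. Choose an interior point $\theta\in I$ that is never a grid point. Let $\chi=\{1,2\}$ before $\theta$ and $\chi=\{1\}$ from $\theta$ on, with weights $0$ on $\chi$ and $1$ off it.

All hypotheses of [VWD, Theorem 4.3] hold. But $\hat\beta(\theta)$ is computed at a grid point below $\theta$, so it is an unpenalized estimate. By Theorem 1, $\sqrt n\,\hat\beta_2(\theta)$ has a nondegenerate normal limit, although $2\notin\chi(\theta)$. Theorem 1 itself has no exceptional set.

## References

- **[GJ]** R. D. Gill and S. Johansen. A survey of product-integration with a view toward application in survival analysis. *Ann. Statist.* 18 (1990), 1501–1555.
- **[H]** Y. Huang. Quantile calculus and censored regression. *Ann. Statist.* 38 (2010), 1607–1637.
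- **[HMZZ]** Y. Huang, H. Ma, B. Zhang and Q. Zheng. Censored quantile regression for streaming data. arXiv:2612.04839 (2026).
- **[HP]** N. L. Hjort and D. Pollard. Asymptotics for minimisers of convex processes. Preprint (1993), arXiv:1107.3806.
- **[HPTZ]** X. He, X. Pan, K. M. Tan and W.-X. Zhou. Scalable estimation and inference for censored quantile regression process. *Ann. Statist.* 50 (2022), arXiv:2210.12629.
- **[K]** K. Kato. Asymptotics for argmin processes: convexity arguments. *J. Multivariate Anal.* 100 (2009), 1816–1829.
- **[P1]** D. Pollard. *Convergence of Stochastic Processes.* Springer, 1984.
- **[P2]** D. Pollard. Asymptotics for least absolute deviation regression estimators. *Econometric Theory* 7 (1991), 186–199.
- **[PH]** L. Peng and Y. Huang. Survival analysis with quantile regression models. *J. Amer. Statist. Assoc.* 103 (2008), 637–649.
- **[VWD]** S. Volgushev, J. Wagener and H. Dette. Censored quantile regression processes under dependence and penalization. arXiv:1208.5467 (2012); *Electron. J. Statist.* 8 (2014), 2405–2447.
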